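\documentclass[10pt]{amsart}

\usepackage{amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DA}{\mathrm{D}_{\A^1}}
\newcommand{\DM}{\mathrm{DM}}
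\newcommand{\Sm}{\mathcal{S}m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Thom isomorphisms and the Adams conjecture]{Thom isomorphisms in the stable $\A^1$-derived category and the Adams conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a factor of two, which vector bundles over a smooth variety have a Thom isomorphism in the stable $\A^1$-derived category. The criterion is stated in terms of Adams operations on $K_0$ and holds over every field. In particular, if $E$ has such an isomorphism, then $E\oplus E$ has one already in the motivic stable homotopy category, and the doubling cannot be omitted. For the proof we establish the motivic Adams conjecture for smooth varieties without inverting the characteristic. We also show that, over any nonempty base and for any coefficient ring that is not a $\Q$-algebra, an explicit symplectic bundle has no Thom isomorphism, functorial or not.
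\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a rank $n$ vector bundle over a smooth $S$-scheme $X$. In any tensor triangulated category that receives a monoidal functor from the motivic stable homotopy category $\SH(S)$ one may ask for a Thom isomorphism $\M(\Th(E))\cong\Sigma^n_\T\M(X)$. For the linear categories the known answers are of two kinds.
\begin{itemize}
\item Thom isomorphisms exist for all bundles in Voevodsky's motives, and for bundles whose determinant is a square in MW-motives \cite{Ya18,An21}. For bundles with trivial determinant they exist in the stable $\A^1$-derived category with rational coefficients \cite{DFJK21}.
\item Ananyevskiy proved that the integral stable $\A^1$-derived category $\DA(S)$ has no normalized and functorial system of Thom isomorphisms, even for symplectic bundles \cite[Theorem~5.5]{An21}. His obstruction is the Hopf map $\nu$.
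\end{itemize}
The negative result concerns a choice made for all bundles at once. It does not say which individual bundles have a Thom isomorphism in $\DA$, and this is the question studied here. In topology, singular chains remember only the first Stiefel--Whitney class of a spherical fibration. We show that $\A^1$-chains remember almost everything about the spherical fibration of a vector bundle.

Let $I(X)\subset K_0(X)$ be the ideal of classes of rank zero. Let $U(X)\subset I(X)$ consist of the classes which, for every prime $\ell$, lie $\ell$-locally in the sum of the images of the operators $\psi^q-1$ with $q\in\Z$ prime to $\ell$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro_main}
Let $X$ be a smooth variety over an arbitrary field $k$ and let $E$ be a rank $n$ vector bundle over $X$. Each of the following conditions implies the next one:
\begin{enumerate}
\item $[E]-n\in U(X)$,
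\item $\Th_X(E)\cong\Sigma^n_\T\SSp_X$ in $\SH(X)$,
\item the objects $\M(\Th(E))$ and $\Sigma^n_\T\M(X)$ of $\DA(k)$ are isomorphic,
\item $2([E]-n)\in U(X)$.
\end{enumerate}
\end{theorem}
\noindent The isomorphism in (3) is arbitrary: it need not be normalized or compatible with the projection to $X$. Nevertheless it forces $E\oplus E$ to satisfy (2), and hence to have a Thom isomorphism in every triangulated motivic category. The doubling is necessary, since (3) does not imply (2) (Example~\ref{ex:sharp}). We do not give an exact $2$-primary criterion for general $X$, but the ambiguity disappears in two cases.

\begin{corollary}[Corollaries~\ref{cor:half} and~\ref{cor:james}]
Let $k$ be a field.
\begin{enumerate}
\item If $\det E$ is a square, then $E$ has a Thom isomorphism in $\DA(k,\Z[\frac12])$ if and only if $2^a([E]-n)\in U(X)$ for some $a\ge0$.
\item The bundle $\OO(1)^{\oplus n}$ over $\PP^{2m}_k$, $m\ge 1$, has a Thom isomorphism in $\DA(k)$ if and only if $n$ is divisible by the Atiyah--Todd number $M_{2m+1}$. For $m=1,2,3$ these numbers are $24$, $2880$, $362880$.
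\end{enumerate}
\end{corollary}
\noindent The same numbers govern sections of Stiefel varieties over $\overline{\Q}$, by a related theorem of Gant and Williams \cite{GW25}.

Over a general base our obstruction strengthens \cite[Theorem~5.5]{An21} by removing normalization and functoriality and by allowing all coefficients for which such a statement can hold.

\begin{theorem}[Theorem~\ref{thm:nonexistence}]
Let $S$ be nonempty and let $\Lambda$ be a commutative ring in which a prime $\ell$ is not invertible. Put $d=\ell-1$ if $\ell$ is odd and $d=4$ if $\ell=2$. Then the symplectic bundle $\OO(1)\oplus\OO(-1)$ over $\PP^d_S$ has no Thom isomorphism in $\DA(S,\Lambda)$.
\end{theorem}

The implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:intro_main} is a form of the motivic Adams conjecture. Ananyevskiy, Elmanto, R\"ondigs and Yakerson \cite{AERY25} proved this conjecture after inverting the exponential characteristic. Starting from their theorem, we remove the inversion.

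\begin{theorem}[Theorem~\ref{thm:adams}]
Let $X$ be a smooth variety over a field, $\xi\in K_0(X)$, and let $q$ be a nonzero integer. Then $\Th_X(q^N\xi)\cong\Th_X(q^N\psi^q\xi)$ in $\SH(X)$ for some $N\ge0$.
\end{theorem}
\noindent As in \cite{BG75,AERY25}, we use a transfer. The obstacle pointed out in \cite{AERY25} is dualizability of the variety of maximal tori of $\GL_n$. We replace the Weyl group by a Sylow $p$-subgroup and prove dualizability of the resulting variety directly. The underlying phenomenon is the $\A^1$-contractibility of the \'etale classifying space of $\Z/p$ in characteristic $p$, observed in \cite[Section~4.3]{MV99}. Related cellularity results at the characteristic appear in \cite{BHo26}.

The implication $(3)\Rightarrow(4)$ comes from the vanishing of negative $K$-theory of regular schemes. This vanishing makes $K_0$ of a Thom space, together with its Adams operations, an invariant of the $\A^1$-chains. The rest of that argument is $\lambda$-ring algebra going back to Adams \cite{Ad65} and to Atiyah and Tall \cite{AT69}.

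Section~\ref{sec:prelim} collects the background. Section~\ref{sec:obstruction} constructs the obstruction and applies it over a general base, and Section~\ref{sec:algebra} compares it with $U(X)$. Section~\ref{sec:adams} treats the Adams conjecture. Section~\ref{sec:main} contains the main theorem and its consequences.

We use the following notation.

\medskip
\begin{tabular}{l|l}
$S$, $k$ & a quasi-compact separated scheme, a field\\
$\Sm_S$ & smooth separated $S$-schemes of finite type\\
$\SSp_S$, $\T$ & the sphere spectrum over $S$, the pointed space $\A^1/(\A^1-0)$\\
$\DA(S,\Lambda)$ & the stable $\A^1$-derived category with coefficients in $\Lambda$ \cite[\S5.3]{CD19}\\
$\Th(E)$ & the Thom space of $E$, as a pointed motivic space over the base\\
$\Th_X(\xi)$ & the Thom spectrum in $\SH(X)$ of a virtual bundle $\xi$ over $X$\\
$A_{(\ell)}$ & the localization of $A$ at a prime $\ell$
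\end{tabular}

\section{Preliminaries on Thom spectra and Adams operations}\label{sec:prelim}

\begin{definition}
For a commutative ring $\Lambda$ let $\Ch_\Lambda\colon\SH(S)\to\DA(S,\Lambda)$ be the functor of $\A^1$-chains. For a rank $n$ vector bundle $E$ over $X\in\Sm_S$ put
\[
\M_\Lambda(X)=\Ch_\Lambda\Sigma^\infty_\T X_+,\qquad \M_\Lambda(\Th(E))=\Ch_\Lambda\Sigma^\infty_\T\Th(E).
\]
We say that $E$ \textit{has a Thom isomorphism in $\DA(S,\Lambda)$} if $\M_\Lambda(\Th(E))$ and $\Sigma^n_\T\M_\Lambda(X)$ are isomorphic. When $\Lambda=\Z$ we drop it from the notation.
\end{definition}

\begin{lemma}\label{lem:hurewicz}
Let $A,B\in\SH(k)$. Suppose that $A$ is compact and $\Hom(A,B[j])=0$ for all $j>0$. Then $\Ch_\Lambda$ induces an isomorphism
\[
\Hom_{\SH(k)}(A,B)\otimes\Lambda\xrightarrow{\simeq}\Hom_{\DA(k,\Lambda)}(\Ch_\Lambda A,\Ch_\Lambda B).
\]
\end{lemma}
\begin{proof}
On the level of $\infty$-categories, $\DA(k,\Lambda)$ is the tensor product of $\SH(k)$ and $\mathrm D(\Lambda)$ over spectra (see \cite[Introduction]{DFJK21}, and compare \cite[Lemma~4.2]{An21}). In other words, it is the category of modules in $\SH(k)$ over the topological Eilenberg--MacLane spectrum $H\Lambda$, and $\Ch_\Lambda$ is the free module functor. Since $A$ is compact, the mapping spectrum functor $\map(A,-)$ preserves colimits. Hence
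\[
\map(\Ch_\Lambda A,\Ch_\Lambda B)\simeq\map(A,B\wedge H\Lambda)\simeq\map(A,B)\wedge H\Lambda.
\]
The spectrum $\map(A,B)$ is connective, so the claim follows by taking $\pi_0$.
\end{proof}

\begin{definition}
Let $X\in\Sm_k$ and let $I=I(X)$ be the kernel of the rank map $K_0(X)\to H^0(X,\Z)$. We write $\psi^q$, $q\neq0$, for the Adams operations, so that $\bar a=\psi^{-1}a$ is the dual of $a$. Put
\[
U_\ell(X)=\sum_{q\in\Z,\ \ell\nmid q}(\psi^q-1)I_{(\ell)}\subset I_{(\ell)},
\]
and let $U(X)\subset I$ be the group of elements that map to $U_\ell(X)$ for every prime $\ell$. We denote by
\[
J\colon K_0(X)\to\Pic(\SH(X)),\qquad \xi\mapsto\Th_X(\xi),
\]
the \textit{motivic $J$-homomorphism} \cite[\S16.2]{BH21}, and we write its target additively.
\end{definition}

\begin{remark}\label{rem:gamma}
We need the following standard properties of the $\gamma$-filtration $I=F^1\supset F^2\supset\cdots$, see \cite[Chapters~III and~V]{FL85} and \cite[\S II.4]{We13}. (By the Jouanolou--Thomason device it is enough to know them for affine $X$.)
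\begin{enumerate}
\item The filtration is finite and multiplicative, and $\det\colon F^1/F^2\to\Pic(X)$ is an isomorphism with inverse $L\mapsto L-1$.
\item The operation $\psi^q$ acts on $F^i/F^{i+1}$ as multiplication by $q^i$.
\item Pullback to an iterated flag bundle is injective on $K_0$ and on each $F^i/F^{i+1}$. A given element of $F^i$ becomes, on a suitable such bundle, an integral linear combination of products $(L_1-1)\cdots(L_m-1)$ with $m\ge i$ and $L_j$ line bundles.
\end{enumerate}
If $F^{N+1}=0$ and $q\ge2$, then by (2) the group $I/(\psi^q-1)I$ is annihilated by the nonzero integer $\prod_{i=1}^N(q^i-1)$.
\end{remark}

\begin{definition}
Let $R$ be a torsion-free commutative $\Z_{(\ell)}$-algebra and $f\in1+xR[[x]]$. The splitting principle gives a natural homomorphism
\[
\widehat f\colon K_0(X)\to1+I\otimes R,\qquad \widehat f(L)=f(L-1)\ \text{ for line bundles $L$},
\]
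taking sums to products. It commutes with the Adams operations, extended $R$-linearly. Since $I$ is nilpotent, the target is a $\Z_{(\ell)}$-module, so $\widehat f$ extends to $K_0(X)_{(\ell)}$.

For $q$ prime to $\ell$ the \textit{cannibalistic class} $\rho^q\colon K_0(X)_{(\ell)}\to1+I_{(\ell)}$ is the homomorphism attached to the series
\[
f_q(x)=\frac{(1+x)^q-1}{qx}.
\]
Note that $\rho^q(E)=\rho^q([E]-n)$ and $\rho^{-1}(E)=(\det E)^{-1}$.
\end{definition}

\begin{lemma}\label{lem:leading}
Write $\log f(e^s-1)=\sum_{i\ge1}\kappa_is^i/i!$. Then $\kappa_i\in R$, and for $a\in F^i_{(\ell)}$ one has
\[
\widehat f(a)\equiv1+\kappa_ia\pmod{F^{i+1}\otimes R}.
\]
\end{lemma}
\begin{proof}
By Remark~\ref{rem:gamma}(3) and flatness of $R$ over $\Z$ we may assume $a=x_1\cdots x_m$, where $x_j=L_j-1$ and $m\ge i$. Then $\widehat f(a)$ is given by a universal power series in $x_1,\dots,x_m$ over $R$. After the substitution $1+x_j=e^{s_j}$ its logarithm becomes
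\[
\sum_{r\ge1}\frac{\kappa_r}{r!}\sum_{A\subset\{1,\dots,m\}}(-1)^{m-|A|}\Big(\sum_{j\in A}s_j\Big)^r=\kappa_ms_1\cdots s_m+(\text{terms of degree}>m).
\]
Thus the series equals $1+\kappa_mx_1\cdots x_m$ modulo terms of degree greater than $m$.
\end{proof}

\begin{remark}\label{rem:KGL}
Let $\KGL\in\SH(k)$ be the algebraic $K$-theory spectrum. The operation $\psi^q$ on $\KGL^{0,0}(-)[1/q]$ is induced by an endomorphism of $\KGL[1/q]$ \cite[\S5.3]{Ri10}. For a rank $n$ bundle $E$ over $X\in\Sm_k$ the Thom isomorphism in $K$-theory gives $\KGL^{j,0}(\Th(E))\cong K_{-j}(X)$, which vanishes for $j>0$. We take as generator $t_E$ of the $K_0(X)$-module $\KGL^{0,0}(\Th(E))$ the dual of the Koszul complex of the zero section. The Adams--Riemann--Roch formula for the zero section reads
\begin{equation}\label{eq:ARR}
\psi^q(a\,t_E)=q^n\rho^q(E)\,\psi^q(a)\,t_E,\qquad a\in K_0(X)_{(\ell)},\quad \ell\nmid q.
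\end{equation}
\end{remark}

\section{A $K$-theoretic obstruction to Thom isomorphisms}\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
Let $\Lambda$ be a commutative $\Z_{(\ell)}$-algebra and let $E$ be a rank $n$ vector bundle over $X\in\Sm_k$. If $E$ has a Thom isomorphism in $\DA(k,\Lambda)$, then there is $u\in1+I(X)\otimes\Lambda$ such that
\begin{equation}\label{eq:obstruction}
\rho^q(E)\,\psi^q(u)=u\qquad\text{for all $q\in\Z$ prime to $\ell$.}
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:hurewicz} and Remark~\ref{rem:KGL} give
\[
\Hom_{\DA(k,\Lambda)}(\M_\Lambda(\Th(E)),\Ch_\Lambda\KGL_{(\ell)})=(K_0(X)\otimes\Lambda)\,t_E,
\]
and composition with $\Ch_\Lambda(\psi^q)$ acts on this group by the $\Lambda$-linear extension of \eqref{eq:ARR}. The same applies to the trivial rank $n$ bundle, whose Thom class we denote by $t_0$. Let $\theta\colon\M_\Lambda(\Th(E))\to\Sigma^n_\T\M_\Lambda(X)$ be an isomorphism. The formula $\theta^*(a\,t_0)=\varphi(a)\,t_E$ defines a $\Lambda$-linear automorphism $\varphi$ of $K_0(X)\otimes\Lambda$. Precomposition commutes with postcomposition, so
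\begin{equation}\label{eq:phi}
\varphi(\psi^qa)=\rho^q(E)\,\psi^q(\varphi(a)).
\end{equation}

We claim that $\varphi$ maps $I\otimes\Lambda$ to itself. Let $a\in I$. The rank of $\varphi(a)$ can be computed after extending scalars, so in proving the claim we may assume that $k$ is algebraically closed and compute the rank at a point $x\in X(k)$. Let $i\colon\T^{\wedge n}\to\Th(E)$ be the inclusion of the fibre over $x$. Morel's connectivity theorem \cite{Mo05} shows that Lemma~\ref{lem:hurewicz} applies to $A=\SSp_k$ and $B=\Sigma^\infty_\T X_+$. Therefore
\[
\theta\circ\M_\Lambda(i)=\sum_j\lambda_j\,\Ch_\Lambda(\Sigma^n_\T z_j)
\]
for some $\lambda_j\in\Lambda$ and some morphisms $z_j\colon\SSp_k\to\Sigma^\infty_\T X_+$ in $\SH(k)$. The rank of $\varphi(a)$ at $x$ is then $\sum_j\lambda_jz_j^*(a)$, where $z_j^*\colon K_0(X)\to K_0(k)=\Z$. Each $z_j^*$ commutes with $\psi^2$, because it does so after inverting $2$ and $\Z$ is torsion-free. Hence $z_j^*$ vanishes on $(\psi^2-1)I$. The group $I/(\psi^2-1)I$ is torsion by Remark~\ref{rem:gamma}, so $z_j^*$ vanishes on $I$. This proves the claim.

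Write $\varphi^{-1}(1)=c+a$ with $c\in H^0(X,\Z)\otimes\Lambda$ and $a\in I\otimes\Lambda$. Then $u=\varphi(c)=1-\varphi(a)$ belongs to $1+I\otimes\Lambda$. Since $\psi^qc=c$, equation \eqref{eq:phi} gives \eqref{eq:obstruction}.
\end{proof}

\begin{theorem}\label{thm:nonexistence}
Let $\ell$ be a prime and let $a_1,\dots,a_n$ be integers, not all zero. There is an integer $d_0$ with the following property: for every $d\ge d_0$, every nonempty $S$ and every commutative ring $\Lambda$ in which $\ell$ is not invertible, the bundle $E=\bigoplus_j\OO(a_j)$ over $\PP^d_S$ has no Thom isomorphism in $\DA(S,\Lambda)$.

For $E=\OO(1)\oplus\OO(-1)$ one can take $d_0=\ell-1$ if $\ell$ is odd and $d_0=4$ if $\ell=2$.
\end{theorem}
\begin{proof}
Put $L=[\OO(1)]=1+x$, so that $K_0(\PP^d_k)/\ell=\F_\ell[x]/(x^{d+1})$ for every field $k$. Let $A_d$ be the set of solutions of \eqref{eq:obstruction} in this ring with constant term $1$. Suppose that $E$ has a Thom isomorphism in $\DA(S,\Lambda)$. Pull it back to a point of $S$ and reduce the coefficients modulo $\ell$. Theorem~\ref{thm:obstruction} gives a solution with coefficients in the nonzero ring $\Lambda/\ell$. The equations are linear in $u$, so applying an $\F_\ell$-linear map $\Lambda/\ell\to\F_\ell$ with $1\mapsto1$ we find that $A_d\ne\emptyset$. Truncation maps $A_{d+1}$ to $A_d$, so it suffices to show that some $A_{d_0}$ is empty.

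Otherwise the inverse limit of the finite sets $A_d$ is nonempty, and there is a solution $u\in1+x\F_\ell[[x]]$. The series
\[
g=u\prod_{a_j\ne0}(L^{a_j}-1)
\]
is nonzero and has zero constant term. For $q\equiv1\pmod\ell$ we have $\psi^q(L^a-1)=\rho^q(L^a)(L^a-1)$, and therefore $\psi^qg=g$. The substitutions $\psi^q\colon x\mapsto(1+x)^q-1$ thus give infinitely many distinct automorphisms of the finite field extension $\F_\ell((x))/\F_\ell((g))$, which is impossible.

Now let $E=\OO(1)\oplus\OO(-1)$. If $\ell$ is odd and $d=\ell-1$, then $L^\ell=1$, so $\psi^{\ell+1}$ is the identity. As $u$ is a unit, \eqref{eq:obstruction} would force $\rho^{\ell+1}(E)=1$. But $\rho^{\ell+1}(E)=1+2x^{\ell-1}$.

If $\ell=2$ and $d=4$, then $\rho^{-1}(E)=1$ gives $\bar u=u$. The elements $L^j$, $|j|\le2$, form a basis of $\F_2[x]/(x^5)$, so $u$ is a polynomial in $w=L+L^{-1}=x^2L^{-1}$. We have $\psi^3w=w+w^3=w$, hence $\psi^3u=u$. But $\rho^3(E)=(1+w)^2\ne1$.
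\end{proof}

\begin{corollary}
For nonempty $S$ and a commutative ring $\Lambda$ the following are equivalent:
\begin{enumerate}
\item every symplectic bundle over every $X\in\Sm_S$ has a Thom isomorphism in $\DA(S,\Lambda)$,
\item the same holds for every bundle with trivial determinant,
\item $\Lambda$ is a $\Q$-algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication $(3)\Rightarrow(2)$ follows from the $\SL$-orientation of $\SH(-)_\Q$ constructed in \cite{DFJK21}. The implication $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ follows from Theorem~\ref{thm:nonexistence}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:nonexistence} also excludes a Gysin triangle, in the sense of \cite[Remark~3.8]{An21}, for the zero section of $E$. Its first part provides a counterexample for every structure group $G\subset\GL_n$ that contains a copy of $\Gm$.
\end{remark}

\section{Cannibalistic classes and the group $U(X)$}\label{sec:algebra}

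The two lemmas of this section adapt arguments of \cite{Ad65} and \cite{AT69}. We include the proofs because $K_0(X)$ need not be finitely generated, and because at the prime $2$ we work with self-dual classes in place of real $K$-theory. We fix $X\in\Sm_k$ and $\xi\in I=I(X)$.

\begin{lemma}\label{lem:odd}
Let $\ell$ be odd and let $q>1$ be a primitive root modulo $\ell^2$. If $\rho^q(\xi)\psi^q(u)=u$ for some $u\in1+I_{(\ell)}$, then $\xi\in(\psi^q-1)I_{(\ell)}$.
\end{lemma}
\begin{proof}
Consider the complex of abelian groups
\begin{gather*}
I_{(\ell)}\xrightarrow{d_0}I_{(\ell)}\times(1+I_{(\ell)})\xrightarrow{d_1}1+I_{(\ell)},\\
d_0(y)=(y-\psi^qy,\ \rho^q(y)),\qquad d_1(a,v)=\rho^q(a)\,\psi^q(v)\,v^{-1}.
\end{gather*}
The pair $(\xi,u)$ is a cycle, so it suffices to prove exactness in the middle. We check this on the graded pieces of the finite filtration by the groups $F^i_{(\ell)}$ and $1+F^i_{(\ell)}$. By Lemma~\ref{lem:leading} the $i$-th piece is the Koszul complex of the pair $(1-q^i,\kappa_i)$ acting on $(F^i/F^{i+1})_{(\ell)}$, where
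\[
\sum_{i\ge1}\kappa_i\frac{s^i}{i!}=\log\frac{e^{qs}-1}{qs}-\log\frac{e^s-1}{s}.
\]
Thus $\kappa_i=(q^i-1)B_i/i$ for $i\ge2$, with $B_i$ the Bernoulli numbers. The Koszul complex is exact if one of the two numbers is a unit of $\Z_{(\ell)}$. If $\ell-1$ does not divide $i$, then $1-q^i$ is a unit. Otherwise $v_\ell(q^i-1)=1+v_\ell(i)$, and $v_\ell(B_i)=-1$ by the von Staudt--Clausen theorem, so $\kappa_i$ is a unit.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $u\in1+I_{(2)}$ satisfies $\rho^q(\xi)\psi^q(u)=u$ for $q=-1$ and $q=3$. Then $\xi+\bar\xi=y-\psi^3y$ for some $y\in I_{(2)}$ with $\bar y=y$.
\end{lemma}
\begin{proof}
Put $B=\{a\in F^2_{(2)}\mid\bar a=a\}$. This subgroup is closed under multiplication and Adams operations, and it contains $\xi+\bar\xi$.

By Remark~\ref{rem:gamma}(1) we have a decomposition of multiplicative groups
\[
1+I_{(2)}=\Pic(X)_{(2)}\times(1+F^2_{(2)}).
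\]
The operation $\psi^q$ preserves both factors and is the $q$-th power map on the first one. Write $u=Nv$ accordingly. The equation for $q=-1$ says that $(\det\xi)^{-1}=u/\bar u=N^2\cdot v/\bar v$. Hence $N^2=(\det\xi)^{-1}$ and $v\in1+B$. The equation for $q=3$ becomes
\begin{equation}\label{eq:v}
v/\psi^3v=\rho^3(\xi)(\det\xi)^{-1}.
\end{equation}

Let $R=\Z_{(2)}[t]/(t^2-t+\frac13)$. The involution $\sigma\colon t\mapsto1-t$ permutes the basis $t,1-t$ of $R$, so $(A\otimes R)^\sigma=A$ for every $\Z_{(2)}$-module $A$. Let $g=\widehat f$ for $f=1+tx$. We have
\begin{equation}\label{eq:g}
g(a)\cdot\sigma g(a)=\rho^3(a),\qquad g(\bar a)=(\det a)^{-1}\sigma g(a).
\end{equation}
Indeed, for a line bundle $L=1+x$ these are the identities $(1+tx)(1+(1-t)x)=1+x+x^2/3$ and $1+t(L^{-1}-1)=L^{-1}(1+(1-t)x)$. For $a\in B$ it follows that $g(a)$ is fixed by $\sigma$. It is also fixed by $\psi^{-1}$, and it lies in $1+F^2\otimes R$ by Lemma~\ref{lem:leading}. So $g$ restricts to a homomorphism $B\to1+B$ that commutes with $\psi^3$.

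We claim that this homomorphism is bijective. The series $z(s)=\frac{d}{ds}\log(1-t+te^s)$ satisfies $z(0)=t$ and $z'=z(1-z)$. The constants of Lemma~\ref{lem:leading} are therefore $\kappa_i=P_i(t)$, where $P_i\in\Z[z]$ are given by $P_1=z$ and $P_{i+1}=z(1-z)P_i'$. By induction $P_i\equiv z(1-z)\pmod2$ for $i\ge2$. Since $t(1-t)=\frac13$, for $i\ge 2$ we can write $\kappa_i=\alpha_i+\beta_it$ with $\alpha_i\in\Z_{(2)}^\times$ and $\beta_i\in\Z_{(2)}$. Comparing the coefficients of $1$ with respect to the basis $1,t$ in Lemma~\ref{lem:leading}, we obtain
\[
g(a)\equiv1+\alpha_ia\pmod{B\cap F^{i+1}_{(2)}}\qquad\text{for }a\in B\cap F^i_{(2)}.
\]
So $g$ is bijective on the graded pieces of a finite filtration, which proves the claim.

Write $v=g(y)$ with $y\in B$. By \eqref{eq:v} and \eqref{eq:g},
\[
g(y-\psi^3y)=\rho^3(\xi)(\det\xi)^{-1}=g(\xi+\bar\xi).
\]
Injectivity of $g$ on $B$ finishes the proof.
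\end{proof}

\section{The Adams conjecture at the characteristic}\label{sec:adams}

\begin{lemma}\label{lem:dualizable}
Let $\operatorname{char}k=p>0$, let $P$ be a $p$-subgroup of the symmetric group $\Sigma_n$, and let $H=\Gm^n\rtimes P\subset\GL_n$ be the corresponding group of monomial matrices. Then $\Sigma^\infty_\T(\GL_n/H)_+$ is strongly dualizable in $\SH(k)$.
\end{lemma}
\begin{proof}
Call $Y\in\Sm_k$, with structure morphism $f$, \textit{good} if $f_\sharp\Th_Y(\xi)$ is strongly dualizable for all $\xi\in K_0(Y)$. This notion has two permanence properties.
\begin{itemize}
\item[(a)] If $Z\subset Y$ is closed, smooth and good, then $Y$ is good if and only if $Y-Z$ is good. This follows from the homotopy purity triangle and the surjectivity of $K_0(Y)\to K_0(Y-Z)$.
\item[(b)] If $Y'\to Y$ is a torsor under a vector bundle, then $Y$ is good if and only if $Y'$ is good. This follows from homotopy invariance of $\SH$ and of $K_0$. In particular, affine spaces are good.
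\end{itemize}

The augmentation ideal $\mathfrak a\subset k[P]$ is nilpotent, so $W=1+\mathfrak a$ is a split unipotent algebraic group containing $P$. By Rosenlicht's theorem \cite[Theorem~5]{Ro63}, a homogeneous space under a split unipotent group is an affine space. Thus $W/Q$ is an affine space for every subgroup $Q\subset P$. For a smooth quasi-projective $P$-variety $Z$ put $Z_P=(Z\times W)/P$. The action on $Z\times W$ is free, so $Z_P$ is smooth, and invariant smooth stratifications of $Z$ induce smooth stratifications of $Z_P$.

First let $Z=(\PP^{r-1})^n$, with $P$ permuting the factors. The group $P$ permutes the products of standard affine cells. The orbits of cells, ordered by dimension, are the strata of a filtration of $Z$ by invariant closed subsets. The stabilizer $Q$ of a cell $C$ acts on $C$ linearly. The corresponding stratum of $Z_P$ is $(C\times W)/Q$, which is a vector bundle over $W/Q$. By (b) and (a), $Z_P$ is good.

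For $1\le r\le n$ let $Y_r\subset(\PP^{r-1})^n$ be the open subset of $n$-tuples of lines that span $k^r$. We show by induction on $r$ that $(Y_r)_P$ is good. The tuples spanning a subspace of dimension exactly $s$ form a smooth variety over the Grassmannian $\mathrm{Gr}(s,r)$, namely the variety of spanning tuples in the tautological bundle. That bundle is trivial over each Schubert cell. Hence the complement of $Y_r$ is filtered by invariant closed subsets with strata of the form $\A^c\times Y_s$, where $s<r$ and $P$ acts trivially on $\A^c$. The varieties $(\A^c\times Y_s)_P=\A^c\times(Y_s)_P$ are good by induction. Removing them one at a time from $((\PP^{r-1})^n)_P$, we conclude from (a) that $(Y_r)_P$ is good.

Finally, $Y_n=\GL_n/\Gm^n$, and $P$ acts on it freely. The action of $P$ on $W$ is affine linear, so $(Y_n)_P\to Y_n/P=\GL_n/H$ is a torsor under a vector bundle. By (b), $\GL_n/H$ is good.
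\end{proof}

\begin{definition}
Let $X\in\Sm_k$ be connected and let $s\colon\Th_X(\xi)\to\Th_X(\xi')$ be a morphism in $\SH(X)$, where $\xi$ and $\xi'$ are virtual bundles of equal rank. Restricting to a point $x$ and choosing trivializations, we get an endomorphism of the sphere spectrum over $k(x)$, that is, an element of $\GW(k(x))$ (\cite{Mo12}, \cite[Theorem~10.12]{BH21}). Its rank is the \textit{degree} $\deg s$. The degree does not depend on the choices, since it is the rank of the element of $K_0(X)$ through which $s$ acts on $K$-theory Thom classes. It is additive, and it is multiplicative for compositions and smash products.
\end{definition}

\begin{lemma}\label{lem:degree_one}
If $\operatorname{char}k>0$ and $\deg s=1$, then $s$ is an isomorphism.
\end{lemma}
\begin{proof}
The fields $k(x)$ are not formally real, so the elements of rank zero in $\GW(k(x))$ are nilpotent. Hence $s$ is invertible at every point of $X$. Restriction to points is conservative by localization and continuity \cite[\S4.3]{CD19}.
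\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\operatorname{char}k=p>0$, let $E$ be a rank $n$ vector bundle over a connected $X\in\Sm_k$, and let $q>0$ be prime to $p$. Then there is a morphism $\SSp_X\to\Th_X(\psi^qE-E)$ of degree prime to $p$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Sigma_n$ and let $H=\Gm^n\rtimes P$. Let $\pi\colon Y\to X$ be the quotient of the frame bundle of $E$ by $H$. It is a Zariski locally trivial bundle with fibre $Z=\GL_n/H$.

We first construct the morphism over $Y$. Consider a simple $H$-module and one of its weights $\chi$. The stabilizer $P_\chi$ is a $p$-group, so it fixes a nonzero vector of weight $\chi$. The translates of this vector, indexed by $P/P_\chi$, have distinct weights and span a submodule, so they form a basis. Thus a simple module is determined by a $P$-orbit of weights, and its character is the sum over this orbit. It follows that restriction of representation rings $R(H)\to R(\Gm^n)$ is injective.

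Let $V=k^n$ be the standard representation of $H$. Let $V^{(q)}$ be $k^n$ with the same action of $P$ and with $\Gm^n$ acting through $q$-th powers. Comparing characters gives $[V^{(q)}]=\psi^q[V]$ in $R(H)$. The bundles over $Y$ associated with $V$ and $V^{(q)}$ therefore have classes $\pi^*E$ and $\pi^*\psi^qE$. The map $V\to V^{(q)}$, $(v_j)\mapsto(v_j^q)$, is $H$-equivariant and sends nonzero vectors to nonzero vectors. It induces a morphism of Thom spaces over $Y$ of degree $q^n$. With $\xi=\psi^qE-E$ we obtain a morphism $s_Y\colon\SSp_Y\to\pi^*\Th_X(\xi)$ of degree $\pm q^n$.

Strong dualizability in $\SH(X)$ is a Zariski local property, so $\pi_\sharp\SSp_Y$ is strongly dualizable by Lemma~\ref{lem:dualizable}. Duality and the diagonal of $Y$ over $X$ define the Becker--Gottlieb transfer $\mathrm{tr}\colon\SSp_X\to\pi_\sharp\SSp_Y$ (see \cite{Le19}). It is preserved by symmetric monoidal functors, and its composite with the projection $\pi_\sharp\SSp_Y\to\SSp_X$ is the categorical Euler characteristic. Let $s$ be the composite of $\mathrm{tr}$ with the morphism $\pi_\sharp\SSp_Y\to\Th_X(\xi)$ adjoint to $s_Y$.

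To compute $\deg s$, restrict to a $\bar k$-point of $X$ and pass to Voevodsky's category $\DM(\bar k,\Q)$. Since $H^{0,0}(Z_{\bar k},\Q)=\Q$, the morphism induced by $s_Y$ on the motive of $Z$ is $\pm q^n$ times the projection. So $\deg s=\pm q^n\chi(Z)$, where $\chi(Z)$ is the Euler characteristic of this motive. The motive of $Z$ is the $P$-invariant summand of the motive of $\GL_n/\Gm^n$. The latter is the motive of the flag variety, a sum of objects $\Q(i)[2i]$, each of Euler characteristic $1$. Hence
\[
\chi(Z)=\dim_\Q\big(\mathrm{CH}^*(\GL_n/\Gm^n)\otimes\Q\big)^P=n!/|P|,
\]
because this Chow ring is the coinvariant algebra of $\Sigma_n$, which is the regular representation. Thus $\deg s$ is prime to $p$.
\end{proof}

\begin{theorem}\label{thm:adams}
Let $k$ be a field, $X\in\Sm_k$, $\xi\in K_0(X)$, and let $q$ be a nonzero integer. Then $q^NJ(\psi^q\xi-\xi)=0$ in $\Pic(\SH(X))$ for some $N\ge0$.
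\end{theorem}
\begin{proof}
We may assume that $X$ is connected. Let $p$ be the exponential characteristic of $k$. The main theorem of \cite{AERY25} states that the required equality holds in $\Pic(\SH(X)[1/p])$, and that it holds in $\Pic(\SH(X))$ if $q$ is a power of $p$. This settles characteristic zero, so assume $p>1$.

The identity $\psi^{qr}-1=(\psi^q-1)\psi^r+(\psi^r-1)$ shows that the integers $q$ for which the theorem holds for all $\xi$ are closed under multiplication. They include $p$. They also include $-1$ (compare \cite{Ro10}): the scheme of pairs $(v,\lambda)\in E\times_XE^\vee$ with $\lambda(v)=1$ is an affine bundle over both $E-0$ and $E^\vee-0$, so $\Th_X(E)\cong\Th_X(E^\vee)$.

It remains to treat $q>0$ prime to $p$, and by additivity we may take $\xi=[E]$. Put $\zeta=\psi^qE-E$. By \cite{AERY25} and compactness, for some $N$ there are morphisms $s'\colon\SSp_X\to\Th_X(q^N\zeta)$ and $s''\colon\Th_X(q^N\zeta)\to\SSp_X$ such that $s''s'$ is a power of $p$. So $\deg s'$ is a power of $p$ up to sign. If $s$ is the morphism of Lemma~\ref{lem:transfer}, then $s^{\wedge q^N}\colon\SSp_X\to\Th_X(q^N\zeta)$ has degree prime to $p$. An integral linear combination of $s'$ and $s^{\wedge q^N}$ has degree $1$, and it is an isomorphism by Lemma~\ref{lem:degree_one}.
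\end{proof}

\section{Thom isomorphisms and the $J$-homomorphism}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k$ be a field, let $E$ be a rank $n$ vector bundle over $X\in\Sm_k$, and put $\xi=[E]-n$. Each of the following conditions implies the next one:
\begin{enumerate}
\item $\xi\in U(X)$,
\item $\Th_X(E)\cong\Sigma^n_\T\SSp_X$ in $\SH(X)$,
\item $E$ has a Thom isomorphism in $\DA(k)$,
\item $2\xi\in U(X)$.
\end{enumerate}
In particular, if $E$ satisfies $(3)$, then $E\oplus E$ satisfies $(2)$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. For every prime $\ell$ there is an equality $m\xi=\sum_j(\psi^{q_j}-1)y_j$ in $I(X)$ with $m$ and all $q_j$ prime to $\ell$. By Theorem~\ref{thm:adams}, $J(\xi)$ is annihilated by an integer prime to $\ell$. As $\ell$ is arbitrary, $J(\xi)=0$.

$(2)\Rightarrow(3)$. Apply $f_\sharp$, for $f$ the structure morphism of $X$, and then take $\A^1$-chains.

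$(3)\Rightarrow(4)$. For each prime $\ell$, extend the coefficients to $\Z_{(\ell)}$ and apply Theorem~\ref{thm:obstruction}. For odd $\ell$, Lemma~\ref{lem:odd} gives $\xi\in U_\ell(X)$. For $\ell=2$, Lemma~\ref{lem:two} gives
\[
2\xi=(\xi+\bar\xi)+(\xi-\bar\xi)=(1-\psi^3)y+(1-\psi^{-1})\xi\in U_2(X).\qedhere
\]
\end{proof}

\begin{example}\label{ex:sharp}
Condition (3) does not imply (2). Let $k=\CC$ and let $X$ be the quadric $x_1y_1+x_2y_2=z(1-z)$ in $\A^5$. For $i=0,1$ let $V_i\subset X$ be the complement of $\{x_1=x_2=0,\ z=i\}$. By \cite{ADF17} both $V_i$ are $\A^1$-contractible and $X\simeq\T^{\wedge2}$. The intersection $V_0\cap V_1$ is an affine bundle over $\A^2-0$. Choose a bundle $E_1$ whose reduced class $\xi_1$ generates $I(X)\cong\widetilde K(S^4)\cong\Z$, and put $E=E_1^{\oplus12}$.

The class $\xi_1$ vanishes on each $V_i$, so the image of $\Th_X(\xi_1)$ in $\DA(V_i)$ has a trivialization $\tau_i$. Over $V_0\cap V_1$ these trivializations differ by a unit $g$ of the ring
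\[
\Hom_{\DA(\CC)}(\M(\A^2-0),\M(\operatorname{Spec}\CC))\cong\Z\oplus\Z/12.
\]
The second summand is computed in \cite[Corollary~4.9]{An21}. Its square is zero, because $\A^2-0$ is equivalent to a simplicial suspension. Hence $g^{12}=1$. By the Mayer--Vietoris sequence, $\tau_0^{\otimes12}$ and $\tau_1^{\otimes12}$ glue to a trivialization of the image of $\Th_X(12\xi_1)$ in $\DA(X)$. So $E$ satisfies (3).

On the other hand, the complex realization of $\Th(E)$ is stably, up to a shift, the cone of $12$ times a generator of $\pi_3^s\cong\Z/24$. This cone is not a wedge of spheres, so (2) fails.
\end{example}

\begin{corollary}\label{cor:half}
In the setting of Theorem~\ref{thm:main} suppose that $\det E$ is a square in $\Pic(X)$. Then the following are equivalent:
\begin{enumerate}
\item $2^a\xi\in U(X)$ for some $a\ge0$,
\item $\Th_X(E)\cong\Sigma^n_\T\SSp_X$ in $\SH(X)[\frac12]$,
\item $E$ has a Thom isomorphism in $\DA(k,\Z[\frac12])$.
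\end{enumerate}
\end{corollary}
\begin{proof}
The implication $(2)\Rightarrow(3)$ is proved as before. If (3) holds, then $\xi\in U_\ell(X)$ for all odd $\ell$ by Theorem~\ref{thm:obstruction} and Lemma~\ref{lem:odd}. The group $I_{(2)}/U_2(X)$ is annihilated by a power of $2$ by Remark~\ref{rem:gamma}, so (1) follows.

Assume (1), and let $j$ be the image of $J(\xi)$ in $\Pic(\SH(X)[\frac12])$. Theorem~\ref{thm:main} gives $2^aj=0$, so it suffices to show that $j$ has odd order. Let $\mathcal G$ be the Nisnevich sheaf of connective spectra on $X$ formed by the automorphisms of $\SSp[\frac12]$. By descent, $H^1(X,\mathcal G)$ is the group of locally trivial invertible objects, and it contains $j$.

The sheaf $\pi_0\mathcal G$ is the sheaf of units of $\underline{\GW}[\frac12]$. The image of $j$ in $H^1(X,\pi_0\mathcal G)$ is represented by the cocycle $\langle\det g_{\alpha\beta}\rangle$, where $g_{\alpha\beta}$ are transition matrices of $E$. These can be chosen with square determinants, so the image is trivial and $j$ lifts to $H^1(X,\tau_{\ge1}\mathcal G)$. This group has a finite filtration by subquotients of the groups $H^{i+1}(X,\pi_i\mathcal G)$ with $i\ge1$. Here $\pi_i\mathcal G$ is the $i$-th homotopy sheaf of weight zero of $\SSp[\frac12]$, which is torsion by the computation of the rational sphere spectrum \cite{ALP17,DFJK21}. So every element of $H^1(X,\tau_{\ge1}\mathcal G)$ has odd order.
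\end{proof}

\begin{corollary}\label{cor:james}
Let $k$ be a field and $X=\PP^{2m}_k$, $m\ge1$. Then conditions $(1)$, $(2)$ and $(3)$ of Theorem~\ref{thm:main} are equivalent. They hold if and only if the class corresponding to $\xi$ in $\widetilde K(\CC P^{2m})\cong I(X)$ has a stably trivial spherical fibration. In particular, they hold for $E=\OO(1)^{\oplus n}$ if and only if $n$ is divisible by the Atiyah--Todd number
\[
M_{2m+1}=\prod_{\ell\le2m+1}\ell^{\,\max\{r+v_\ell(r)\ \mid\ 1\le r\le2m/(\ell-1)\}},
\]
where $\ell$ runs over primes.
\end{corollary}
\begin{proof}
The group $I(X)$ has the basis $[\OO(j)]-1$, $0<|j|\le m$, which duality permutes freely. So every self-dual element of $I_{(2)}$ has the form $z+\bar z$, and every $a\in I_{(2)}$ with $a+\bar a=0$ has the form $w-\bar w$. Assume (3). As before $\xi\in U_\ell(X)$ for odd $\ell$, and Lemma~\ref{lem:two} gives $\xi+\bar\xi=(1-\psi^3)(z+\bar z)$ for some $z\in I_{(2)}$. Then $\xi-(1-\psi^3)z=w-\bar w$ for some $w$, so $\xi\in U_2(X)$ and (1) holds.

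By \cite{AW65} we have $KO(\CC P^{2m})=\Z[y]/(y^{m+1})$, where $y$ is the realification of $[\OO(1)]-1$. It follows that realification identifies $I(X)/(\psi^{-1}-1)I(X)$ with $\widetilde{KO}(\CC P^{2m})$, compatibly with Adams operations. By the theorems of Adams and Quillen \cite{Ad65,Qu71}, a class in $\widetilde{KO}$ of a finite complex has a stably trivial spherical fibration if and only if it lies in $\sum_{\ell\nmid q}(\psi^q-1)\widetilde{KO}_{(\ell)}$ for every $\ell$. This proves the second assertion. The last one follows because the spherical fibration of the Hopf bundle over $\CC P^{2m}$ has order $M_{2m+1}$ \cite{AW65}.
\end{proof}

\end{document}
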